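\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Nodal domains of least energy nodal solutions]{The number of nodal domains of least energy nodal solutions for Hamiltonian elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we count the nodal domains of the least energy nodal solutions of the superlinear and subcritical Lane--Emden system
\[
-\Delta u=|v|^{q-1}v,\quad -\Delta v=|u|^{p-1}u\quad\text{in }\Omega\subset\R^N,\qquad u=v=0\text{ on }\partial\Omega .
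\]
For the single equation their number is always two. We prove that, for $N\ge3$, the same is true of the system in all domains if and only if $p=q$. For every other pair of exponents we construct smooth domains in which all least energy nodal solutions have as many nodal domains as we wish, while their energy stays bounded. When $p,q>1$, the domain can be taken diffeomorphic to a ball, and both components have interior nodal domains diffeomorphic to prescribed smooth domains with connected boundary. The results cover the biharmonic equation with Navier conditions for $N\ge 3$, as well as the planar system when $\min\{p,q\}<1$.
\end{abstract}
\maketitle

\section{Introduction}

We deal with the Lane--Emden system
\begin{equation}\label{sys}
-\Delta u=[v]^q,\qquad -\Delta v=[u]^p\quad\text{in }\Omega,\qquad u=v=0\text{ on }\partial\Omega,
\end{equation}
where $[t]^r:=|t|^{r-1}t$ and $\Omega\subset\R^N$, $N\ge2$, is a smooth domain, that is, a bounded connected open set with $C^\infty$ boundary. Throughout the paper the exponents $p,q>0$ satisfy
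\begin{equation}\label{H}\tag{H}
1>\frac1{p+1}+\frac1{q+1}>\frac{N-2}N .
\end{equation}
In particular $pq>1$. Solutions are understood in the classical sense, and their energy is
\[
E(u,v)=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}\Big)\,dx .
\]
A solution is \emph{nodal} if one of its components, and hence each of them, changes sign. We write $c(\Omega)$ for the least energy of a nontrivial solution and $c_{\rm nod}(\Omega)$ for the least energy of a nodal one. The \emph{nodal domains} of a function are the connected components of the set where it does not vanish.

For the single equation $-\Delta u=[u]^p$, every least energy nodal solution has exactly two nodal domains, in any smooth domain; see Castro, Cossio and Neuberger \cite{CCN} and Bartsch and Weth \cite{BW}. This is the nonlinear counterpart of Courant's theorem for second eigenfunctions. The proof consists in discarding a third nodal domain, which lowers the energy. The nodal count has also been determined for some gradient systems, see \cite{Am}.

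For \eqref{sys} one cannot argue in this way, since $u$ and $v$ need not have the same nodal set. Nodal solutions were found in \cite{RTZ} for $p,q>1$, and in \cite{We} for fourth order equations. Bonheure, Moreira dos Santos, Ramos and Tavares \cite{BSRT} proved by a dual method that $c_{\rm nod}(\Omega)$ is achieved under \eqref{H}, and studied the symmetry of the minimizers. We refer to \cite{ST} for Neumann conditions and to \cite{BST} for a survey. We are not aware of any result, positive or negative, on the number of nodal domains of these minimizers when $p\ne q$.

\medbreak

Our first main result answers this question for all exponents when $N\ge3$.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and assume \eqref{H}. The following statements are equivalent:
\begin{enumerate}[i)]
\item $p=q$;
\item in every smooth domain, both components of every least energy nodal solution of \eqref{sys} have exactly two nodal domains;
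\item there exists $k$ such that every smooth domain carries a least energy nodal solution whose components have at most $k$ nodal domains.
\end{enumerate}
\end{theorem}

So the scalar theorem is lost as soon as one leaves the diagonal. This follows from two more precise statements. When both exponents exceed one, even the shape of the nodal domains can be prescribed.

\begin{theorem}\label{thm:shape}
Let $N\ge3$, and let $p,q>1$ satisfy \eqref{H} and $p\ne q$. Let $D$ be a smooth domain and let $\omega_1,\dots,\omega_k$ be smooth domains with connected boundary. Then there is a smooth domain $\Omega\subset D$, diffeomorphic to $D$, with the following property. For every least energy nodal solution $(u,v)$ of \eqref{sys}, each of the functions $u$ and $v$ has $k$ distinct nodal domains which are compactly contained in $\Omega$ and diffeomorphic to $\omega_1,\dots,\omega_k$ respectively.
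\end{theorem}

\begin{theorem}\label{thm:small}
Assume \eqref{H}, and either $N\ge3$ and $q\le1$, or $N=2$ and $q<1$. Let $D$ be a smooth domain and $k\in\mathbb N$. Then there is a smooth domain $\Omega\subset D$ such that, for every least energy nodal solution $(u,v)$ of \eqref{sys}, the function $u$ has at least $k$ nodal domains.
\end{theorem}

The choice $q=1$ gives a statement about the hinged plate. Observe that, in the linear case $p=1$, its eigenfunctions are those of the Laplacian and do obey Courant's theorem.

\begin{corollary}
Let $N\ge3$, $\frac12>\frac1{p+1}>\frac{N-4}{2N}$ and $k\in\mathbb N$. There is a smooth domain $\Omega$ in which every least energy nodal solution of
\[
\Delta^2u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega,
\]
has at least $k$ nodal domains.
\end{corollary}

In Theorems \ref{thm:shape} and \ref{thm:small} the level $c_{\rm nod}(\Omega)$ is bounded by a constant depending only on $D$, $p$ and $q$. Since $c(\Omega)\ge c(D)$, the quotient $E/c(\Omega)$ does not control the number of nodal domains, as it does for the single equation. It controls the following count instead.

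\begin{proposition}\label{prop:count}
Assume \eqref{H} and let $(u,v)$ be a nodal solution of \eqref{sys}. The number of components of $\{\max(u,v)>0\}$ plus the number of components of $\{\min(u,v)<0\}$ is smaller than $E(u,v)/c(\Omega)$. In particular $c_{\rm nod}(\Omega)>2c(\Omega)$.
\end{proposition}

Our results leave open the planar case with $p\neq q$ and $\min\{p,q\}\ge1$, and the nodal count for $v$ when $q\le1$. They say nothing about special domains such as balls.

\medbreak

Let us describe the construction. As in the dumbbell domains of Dancer \cite{Dan}, we force the solution to be close to a positive ground state in one ball and to a negative one in another. The balls communicate with the rest of $D$ through weakly permeable walls. Outside the balls $u$ and $v$ are small, and at leading order they solve linear problems. If $p\ne q$, the signs of $u$ and $v$ can be decoupled there.

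When $p,q>1$, we adjust the permeability so that the harmonic part of one component vanishes to high order at a point where the other component does not vanish. The nonlinear term then creates the new nodal domains. Prescribing level sets by Runge approximation is a method of Enciso and Peralta-Salas \cite{EP}. When $q\le1$, we dig dead ends along which $u/v$ increases. For $q=1$ this is the phenomenon of long conditioned Brownian lifetimes discovered by Cranston and McConnell \cite{CM}; see \cite{DGS} for its relation with positivity for elliptic systems. In both cases, the walls are finally replaced by small holes, using a theorem of Dal Maso and Malusa \cite{DM}.

The paper is organized as follows. Section \ref{sec:energy} contains the energy estimates and the proof of Proposition \ref{prop:count}. In Section \ref{sec:balls} we study the weakly coupled balls. Theorem \ref{thm:shape} is proved in Section \ref{sec:shape}, and Theorems \ref{thm:small} and \ref{thm:main} in Section \ref{sec:small}.

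\section{Energy estimates and a Courant type bound}\label{sec:energy}

We fix a smooth domain $D$ and consider only smooth domains $\Omega\subset D$. Let $K_\Omega$ be the inverse of the Dirichlet Laplacian of $\Omega$. We regard it as an operator on $L^2(D)$, by restricting the datum to $\Omega$ and extending the solution by zero. Thus $|K_\Omega f|\le K_D|f|$.

These operators are symmetric and send the unit ball into a fixed compact subset of $L^2(D)$. Hence strong convergence of a sequence of them is equivalent to convergence in the norm of $\mathcal L(L^2(D))$. This is the meaning of $K_{\Omega_n}\to K$ below. Put
\[
\bar p=\frac p{p+1},\qquad \bar q=\frac q{q+1},\qquad \sigma=\bar p+\bar q-1=\frac{pq-1}{(p+1)(q+1)} .
\]
For a solution of \eqref{sys} we have $E=\sigma M$, where $M:=\int|u|^{p+1}=\int|v|^{q+1}$ will be called its \emph{mass}. Define
\[
\kappa(\Omega)=\sup\Big\{\int fK_\Omega g:\ \|f\|_{1/\bar p}=\|g\|_{1/\bar q}=1\Big\},\qquad m(\Omega)=\kappa(\Omega)^{-1/\sigma}.
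\]
A nontrivial solution satisfies $M=\int[u]^pK_\Omega[v]^q\le\kappa(\Omega)M^{1+\sigma}$, that is, $M\ge m(\Omega)$. By \eqref{H} the supremum is achieved at a nonnegative pair, which after rescaling gives a positive solution of mass $m(\Omega)$; cf. \cite{BST}. Therefore $c(\Omega)=\sigma m(\Omega)$, and $m(\Omega)\ge m(D)$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:count}}]
Let $G$ be a component of $\{\max(u,v)>0\}$, and set
\[
A=\int_G(u^+)^{p+1},\qquad B=\int_G(v^+)^{q+1}.
\]
On $\partial G$ we have $u,v\le0$. Hence $z=K_\Omega((v^+)^q1_G)-u$ satisfies $-\Delta z=(v^-)^q$ in $G$ and $z\ge0$ on $\partial G$, so that $z\ge0$ in $G$. If $B=0$, this would give $u,v\le0$ in $G$. Thus $B>0$, and likewise $A>0$.

Moreover $z>0$ in $G$. Indeed, if $G\ne\Omega$ then $z>0$ on $\partial G\cap\Omega$, while if $G=\Omega$ then $v^-\not\equiv0$. Multiplying by $(u^+)^p1_G$ we get $A<\kappa(\Omega)A^{\bar p}B^{\bar q}$, and the same bound holds for $B$. Since $(A^{\bar p}B^{\bar q})^{1/(1+\sigma)}\le\max\{A,B\}$, we infer that
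\begin{equation}\label{eq:AB}
\frac{\bar pA+\bar qB}{1+\sigma}\ge(A^{\bar p}B^{\bar q})^{1/(1+\sigma)}>m(\Omega).
\end{equation}
The components of $\{\min(u,v)<0\}$ are treated by changing sign. The left hand sides of \eqref{eq:AB}, taken over all the components of both kinds, add up to $M$. This proves the first statement. The second follows because $c_{\rm nod}(\Omega)$ is achieved \cite[Theorem 1.1]{BSRT}.
\end{proof}

\begin{lemma}\label{lem:bounds}
Given $M_0$, there exist $C_0,c_1>0$, independent of $\Omega\subset D$, such that every nodal solution of mass at most $M_0$ satisfies
\[
\|u\|_\infty,\ \|v\|_\infty\le C_0,\qquad \int(u^\pm)^{p+1}\ge c_1 .
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:AB}, as $B\le M_0$. By \eqref{H}, we can fix $r>N/2$ such that $\vartheta:=1-1/r<\frac1{p+1}+\frac1{q+1}$. Then
\[
\|u\|_\infty\le C\||v|^q\|_r\le C(1+\|v\|_\infty)^{e_q},\qquad e_q=(\vartheta(q+1)-1)^+,
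\]
and similarly $\|v\|_\infty\le C(1+\|u\|_\infty)^{e_p}$. The choice of $\vartheta$ gives $e_pe_q<1$.
\end{proof}

Upper bounds come from the minimax characterization of $c_{\rm nod}$ in \cite[Theorem 2.6]{BSRT}, combined with Young's inequality as in \cite[Lemma 2.2]{BSRT}. For bounded functions $w_1,w_2$ on $\Omega$, put
\begin{gather*}
A^\pm=\bar p\int_\Omega(w_1^\pm)^{1/\bar p}+\bar q\int_\Omega(w_2^\pm)^{1/\bar q},\qquad B^\pm=\int w_1^\pm K_\Omega w_2^\pm,\\
\bar C=\max\Big\{\int w_1^+K_\Omega w_2^-,\ \int w_1^-K_\Omega w_2^+\Big\}.
\end{gather*}
If $\bar C<\min\{B^+,B^-\}$, these results give
\begin{equation}\label{eq:minimax}
c_{\rm nod}(\Omega)\le\sum_\pm\max_{t>0}\big\{A^\pm t^{2/(1+\sigma)}-(B^\pm-\bar C)t^2\big\}.
\end{equation}

In a ball $B_R$, the system has exactly one positive solution $(U_R,V_R)$, and it is radial and strictly decreasing; see \cite{Dal} and, for the whole range \eqref{H}, \cite{MN}. By uniqueness,
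\begin{equation}\label{eq:scaling}
U_R=R^{-\alpha}U_1(\cdot/R),\quad V_R=R^{-\beta}V_1(\cdot/R),\qquad \alpha=\frac{2(q+1)}{pq-1},\quad\beta=\frac{2(p+1)}{pq-1}.
\end{equation}
We also need its nondegeneracy. The argument is of a standard type and we include it for completeness.

\begin{lemma}\label{lem:nondeg}
Let $p,q>1$ and $(U,V)=(U_R,V_R)$. If $-\Delta\phi=qV^{q-1}\psi$ and $-\Delta\psi=pU^{p-1}\phi$ in $B_R$, with $\phi=\psi=0$ on $\partial B_R$, then $\phi=\psi=0$.
\end{lemma}

\begin{proof}
{\it Step 1} -- $\phi$ and $\psi$ are radial. Fix a unit vector $e$, and let $K^+$ be the Green operator of the half ball $B_R\cap\{x\cdot e>0\}$. There, the positive functions $U^*=-\partial_eU$ and $V^*=-\partial_eV$ solve the linearized equations, and they are positive on the curved part of the boundary. Hence
\[
U^*>K^+(qV^{q-1}V^*),\qquad V^*>K^+(pU^{p-1}U^*).
\]
The parts $\phi_o,\psi_o$ of $\phi,\psi$ which are odd in $x\cdot e$ satisfy $|\phi_o|\le K^+(qV^{q-1}|\psi_o|)$. Integrating over the half ball, we obtain
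\[
\int pU^{p-1}U^*|\phi_o|\le\int qV^{q-1}V^*|\psi_o|,
\]
with strict inequality unless $\psi_o=0$. The opposite inequality holds for the same reason. Thus $\psi_o=\phi_o=0$ for every $e$.

{\it Step 2} -- The pair $(\Phi,\Psi)=(\alpha U+rU',\beta V+rV')$ also solves the linearized equations. Choose $c$ such that $a:=c\Phi-\phi$ vanishes at $0$, and let $b:=\psi-c\Psi$. Then $\Delta a=qV^{q-1}b$ and $\Delta b=pU^{p-1}a$. If $b(0)\ne0$, integration of these radial equations shows that $a$ and $b$ have the strict sign of $b(0)$ on $(0,R]$. But $a(R)b(R)=-c^2R^2U'(R)V'(R)\le0$. So $b(0)=0$ and $a=b=0$. Evaluating at $R$ gives $c=0$.
\end{proof}

\section{Two weakly coupled balls}\label{sec:balls}

From now on we assume, without loss of generality, that $p>q$. In particular $p>1$.

Take two balls $B_1,B_2$ with disjoint closures in $D$. From now on $(U_i,V_i)$ denotes the positive solution in $B_i$, extended by zero, and $m_i=m(B_i)$ is its mass. We choose the radii equal if $q\le1$, and different if $q>1$. In both cases we take them so close that \emph{every nodal solution in $B_1$ or in $B_2$ has mass larger than $m_1+m_2$}. This is possible by Proposition \ref{prop:count} and scaling. Set
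\begin{gather*}
\Gamma_i=\partial B_i,\qquad\Gamma=\Gamma_1\cup\Gamma_2,\qquad\cO=D\setminus(\overline B_1\cup\overline B_2),\\
(U,V)=(U_1-U_2,V_1-V_2).
\end{gather*}
Let $a_i,b_i>0$ be the inner normal derivatives of $U_i,V_i$ on $\Gamma_i$. Since $\alpha\ne\beta$, \eqref{eq:scaling} yields
\begin{equation}\label{eq:ratio}
a_1b_2\ne a_2b_1\qquad\text{if }q>1 .
\end{equation}
Let $C_0$ be the constant of Lemma \ref{lem:bounds} for $M_0=m_1+m_2+1$.

Consider a bounded potential $W\ge0$ on $\cO$, extended by zero to the balls. We call it \emph{admissible} if the first Dirichlet eigenvalue $\lambda_W$ of $-\Delta+W$ in $\cO$ satisfies
\[
C_0^{p-1+2q}|D|\,\lambda_W^{-2}<m(D).
\]
By the H\"older and Sobolev inequalities, this holds whenever $W$ exceeds a large constant outside a set of small measure. Let $K_0$ be the inverse of $-\Delta+W$ in $D\setminus\Gamma$, with Dirichlet conditions on $\partial D\cup\Gamma$.

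\begin{lemma}\label{lem:limit}
Let $W$ be admissible, let $K_{\Omega_n}\to K_0$, and let $(u_n,v_n)$ be least energy nodal solutions in $\Omega_n$. Then their mass is at most $m_1+m_2+o(1)$ and, after changing the sign of some of them, $(u_n,v_n)\to(U,V)$ in $L^2(D)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:minimax} with the restrictions of $[U]^p$ and $[V]^q$ to $\Omega_n$. Then $A^+\le(1+\sigma)m_1$, $A^-\le(1+\sigma)m_2$, $B^+\to m_1$, $B^-\to m_2$ and $\bar C\to0$. Since $\max_t\{(1+\sigma)t^{2/(1+\sigma)}-t^2\}=\sigma$, the bound on the mass follows.

By Lemma \ref{lem:bounds}, the sequence is eventually bounded by $C_0$, and therefore it is relatively compact in $L^2(D)$. Any limit $(u,v)$ satisfies $u=K_0[v]^q$, $v=K_0[u]^p$ and $u^\pm\not\equiv0$, and has mass at most $m_1+m_2$.

If it were nontrivial in $\cO$, its mass there would be at least $m(D)$, because $|K_0f|\le K_D|f|$. On the other hand, that mass is at most
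\[
C_0^{p-1}\|u\|_{L^2(\cO)}^2\le C_0^{p-1+2q}|D|\,\lambda_W^{-2}<m(D).
\]
So $(u,v)$ vanishes in $\cO$. In each $B_i$ it cannot be nodal, hence it is zero or $\pm(U_i,V_i)$. As $u$ changes sign, $(u,v)=\pm(U,V)$.
\end{proof}

We now make the walls $\Gamma$ permeable. Given $\eps>0$ and a positive $\gamma\in C^\infty(\Gamma)$, define on $H^1_0(D)$ the form
\[
\mathcal E(z,\varphi)=\int_D(\nabla z\cdot\nabla\varphi+Wz\varphi)\,dx+\frac1\eps\int_\Gamma\frac{z\varphi}\gamma\,dS .
\]
Let $K_{\eps,\gamma}f$ be the solution of $\mathcal E(z,\cdot)=\int f\,\cdot$. We say that a sequence of smooth domains $\Omega_n\subset D$ \emph{realizes} $(\eps,\gamma)$ if $K_{\Omega_n}\to K_{\eps,\gamma}$.

\begin{lemma}\label{lem:holes}
There is a realizing sequence $\Omega_n=D\setminus Z_n$, where $Z_n\subset D$ is a finite union of disjoint closed balls. Each compact subset of $D\setminus(\Gamma\cup\operatorname{supp}W)$ is disjoint from $Z_n$ for large $n$. The sequence remains realizing if we remove from $\Omega_n$ a further compact set $Y_n$ whose capacity tends to zero, provided the result is a smooth domain.
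\end{lemma}

\begin{proof}
Dal Maso and Malusa \cite{DM} prove the following, for any Radon measure $\mu\geq0$ on $D$ which does not charge polar sets. Consider the cubes of a grid of mesh $1/n$ which are compactly contained in $D$. Remove from each of them the concentric ball whose capacity, relative to the inscribed ball, is the $\mu$-measure of the cube. Then, for every $f\in H^{-1}(D)$, the solutions of the Dirichlet problems in the perforated domains converge in $L^2(D)$ to the solution of $-\Delta z+\mu z=f$ in $D$. We apply this with $\mu=W\,dx+(\eps\gamma)^{-1}dS|_\Gamma$.

For the last statement, let $e_n$ be the capacitary potential of $Y_n$ in a fixed large ball. For bounded $f\ge0$, the maximum principle gives
\[
0\le K_{\Omega_n}f-K_{\Omega_n\setminus Y_n}f\le\|K_Df\|_\infty\, e_n,
\]
and $e_n\to0$ in $L^2$.
\end{proof}

For $g\in C(\Gamma)$, let $\cH g$ be the solution of $(-\Delta+W)z=0$ in $D\setminus\Gamma$ with $z=g$ on $\Gamma$ and $z=0$ on $\partial D$. If $z$ is $C^1$ up to $\Gamma$ from both sides, we denote by $\partial z$ the sum of its two derivatives along the normals pointing away from $\Gamma$. In what follows, $\gamma$ ranges over a set $\cG$ of positive functions which is compact in a finite dimensional subspace of $C^\infty(\Gamma)$.

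\begin{lemma}\label{lem:expansion}
As $\eps\to0$, uniformly for $\gamma\in\cG$ and $\|f\|_\infty\le1$,
\[
K_{\eps,\gamma}f=K_0f+\eps\,\cH(\gamma\,\partial K_0f)+o(\eps)\qquad\text{in }L^\infty(D).
\]
For fixed $\eps$, the operator $K_{\eps,\gamma}\in\mathcal L(L^\infty(D))$ depends continuously on $\gamma$.
\end{lemma}

\begin{proof}
For $g\in L^\infty(\Gamma)$, let $Rg\in H^1_0(D)$ solve $\mathcal E(Rg,\varphi)=\eps^{-1}\int_\Gamma g\varphi/\gamma$ for all $\varphi$. Testing with $(\pm Rg-\|g\|_\infty)^+$ gives $\|Rg\|_\infty\le\|g\|_\infty$. Integration by parts shows that
\[
K_{\eps,\gamma}f-K_0f=\eps R(\gamma\,\partial K_0f),\qquad \cH g=R(g-\eps\gamma\,\partial\cH g)\quad\text{for smooth }g .
\]
Hence $Rg\to\cH g$ uniformly when $g$ is smooth. As $R$ and $\cH$ are contractions, the convergence is uniform for $g$ in compact subsets of $C(\Gamma)$. The functions $\gamma\,\partial K_0f$ lie in such a set, by the $W^{2,r}$ estimates. This proves the expansion. Finally,
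\[
K_{\eps,\gamma}f-K_{\eps,\gamma'}f=R\big((\gamma/\gamma'-1)\,K_{\eps,\gamma'}f|_\Gamma\big).\qedhere
\]
\end{proof}

By symmetry and interpolation, $K_{\eps,\gamma}\to K_0$ also in $\mathcal L(L^2(D))$. Let $W$ be admissible. We define $\cS_{\eps,\gamma}$ as the set of pairs $(u,v)$, with $\int uU\ge0$, which are $L^2$ limits of least energy nodal solutions along some sequence realizing $(\eps,\gamma)$. Lemmas \ref{lem:bounds} and \ref{lem:limit} have the following consequences for small $\eps$, uniformly in $\gamma\in\cG$.

\begin{enumerate}[(a)]
\item Along any realizing sequence, least energy nodal solutions eventually have mass at most $m_1+m_2+1$ and are bounded by $C_0$. Up to sign and subsequences, they converge in $L^2$ to an element of $\cS_{\eps,\gamma}$. By interior estimates, the convergence holds in $C^1_{\rm loc}$ in any open set which is contained in all the domains.
\item Every $(u,v)\in\cS_{\eps,\gamma}$ is bounded by $C_0$ and solves
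\begin{equation}\label{eq:relaxed}
u=K_{\eps,\gamma}[v]^q,\qquad v=K_{\eps,\gamma}[u]^p .
\end{equation}
Moreover $(u,v)\to(U,V)$ in $L^2$ as $\eps\to0$.
\end{enumerate}

The behaviour of these limits in $\cO$ is described by the functions
\begin{equation}\label{eq:fg}
f_\gamma=\cH(\gamma\,\partial U)=a_1h_1-a_2h_2,\qquad g_\gamma=\cH(\gamma\,\partial V)=b_1h_1-b_2h_2,
\end{equation}
where $h_i=\cH(\gamma1_{\Gamma_i})$ is positive in $\cO$.

\begin{proposition}\label{prop:asymp}
As $\eps\to0$, uniformly for $\gamma\in\cG$ and $(u,v)\in\cS_{\eps,\gamma}$, we have $(u,v)\to(U,V)$ in $L^\infty(D)$. Moreover, in $L^\infty(\cO)$,
\[
\frac v\eps\to g_\gamma,\qquad\qquad
\frac u{\eps^{\min\{1,q\}}}\to
\begin{cases}
f_\gamma&\text{if }q>1,\\
f_\gamma+K_0g_\gamma&\text{if }q=1,\\
K_0[g_\gamma]^q&\text{if }q<1 .
\end{cases}
\]
\end{proposition}

\begin{proof}
By (b), $[v]^q\to[V]^q$ and $[u]^p\to[U]^p$ in $L^r$ for every $r<\infty$. So $K_0[v]^q\to U$ and $K_0[u]^p\to V$ in $C^1$ on each side of $\Gamma$. Lemma \ref{lem:expansion} now gives the uniform convergence in $D$, together with
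\[
u=K_0[v]^q+\eps f_\gamma+o(\eps),\qquad v=K_0[u]^p+\eps g_\gamma+o(\eps).
\]
The values of $K_0f$ in $\cO$ depend only on $f|_\cO$. Hence $x=\sup_\cO|u|$ and $y=\sup_\cO|v|$, which tend to zero, satisfy $x\le C(y^q+\eps)$ and $y\le C(x^p+\eps)$. Since $p>1$ and $pq>1$, we deduce that $y=O(\eps)$ and $x^p=o(\eps)$. The limits follow.
\end{proof}

\section{Nodal domains of prescribed shape}\label{sec:shape}

In this section $N\ge3$ and $p>q>1$. We will tune $\gamma$ by a fixed point argument, and for this we need uniqueness.

\begin{lemma}\label{lem:unique}
For small $\eps$ and all $\gamma\in\cG$, the set $\cS_{\eps,\gamma}$ consists of one pair, which depends continuously on $\gamma$ in $L^\infty(D)$.
\end{lemma}

\begin{proof}
The map $(K,u,v)\mapsto(u-K[v]^q,\,v-K[u]^p)$ is of class $C^1$ on $\mathcal L(L^\infty)\times L^\infty\times L^\infty$. At $(K_0,U,V)$, its derivative in $(u,v)$ is a compact perturbation of the identity. An element of the kernel vanishes in $\cO$, where $U=V=0$, and it vanishes in the balls by Lemma \ref{lem:nondeg}. We conclude from the implicit function theorem, Lemma \ref{lem:expansion} and Proposition \ref{prop:asymp}.
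\end{proof}

Fix two distinct points $x_1,x_2\in\cO$ and an integer $d\ge2$. Let $\cP_d$ be the space of harmonic polynomials of degree at most $d$. If $h$ is harmonic near $x_i$, let $J_ih\in\cP_d$ be the Taylor polynomial of degree $d$ of $h(x_i+\cdot)$ at the origin. Formula \eqref{eq:fg} defines $f_\gamma$ and $g_\gamma$ for every $\gamma\in C^\infty(\Gamma)$. The next lemma is where we use $N\geq 3$.

\begin{lemma}\label{lem:control}
There exist balls $Q_i\Subset\cO$ centred at $x_i$, and an admissible potential $W$ vanishing in $Q_1\cup Q_2$, such that the linear map
\[
L\gamma=(J_1f_\gamma,\,J_2g_\gamma)
\]
sends the cone $\{\gamma\in C^\infty(\Gamma):\gamma\ge0\}$ onto $\cP_d\times\cP_d$.
\end{lemma}

\begin{proof}
{\it Step 1} -- The geometry. Take small balls $Q_1,Q_2$ with disjoint closures. Let $P_i(\cdot,y)$, $y\in\partial Q_i$, be the Poisson kernel of $Q_i$, normalized by $P_i(x_i,y)=1$. Every harmonic polynomial is a Poisson integral, so the polynomials $J_iP_i(\cdot,y)$ span $\cP_d$.

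On each $\partial Q_i$ we choose a first family of points $y$ for which these polynomials form a basis. We also choose a second family, made of one new point very close to each point of the first. We assign to each point $y$ the following vector.
\[
\begin{array}{c|cc}
&\text{first family}&\text{second family}\\ \hline
y\in\partial Q_1&(a_1J_1P_1(\cdot,y),0)&(-a_2J_1P_1(\cdot,y),0)\\
y\in\partial Q_2&(0,b_1J_2P_2(\cdot,y))&(0,-b_2J_2P_2(\cdot,y))
\end{array}
\]
Call the points $y_j$ and the vectors $\xi_j$. The convex hull of the $\xi_j$ contains $0$ in its interior, and this property survives small perturbations. It is therefore enough to find $W$ and functions $\chi_j\ge0$ such that a positive multiple of $L\chi_j$ is close to $\xi_j$.

Since $N\ge3$, we can join the points of the first families to $\Gamma_1$, and those of the second families to $\Gamma_2$, by pairwise disjoint smooth simple arcs. We take the arcs in $\cO\setminus(\overline Q_1\cup\overline Q_2)$, except for their endpoints, where they are orthogonal to the spheres. Let $T_j$ be the open $\delta$-neighbourhood of the arc starting at $y_j$, and put
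\[
A=\Big(Q_1\cup Q_2\cup\bigcup_jT_j\Big)\cap\cO,\qquad W=\lambda1_{\cO\setminus A}.
\]
This potential is admissible if the $Q_i$ and $\delta$ are small and $\lambda$ is large. Let $\chi_j\ge0$ be smooth, supported in $T_j\cap\Gamma$, and positive at the end of the arc.

\medbreak
{\it Step 2} -- The limit $\lambda\to\infty$. Comparing with a fixed extension of $\chi_j$ supported in $T_j$, we see that $\int_\cO(|\nabla\cH\chi_j|^2+W(\cH\chi_j)^2)$ is bounded. So, along a subsequence, $\cH\chi_j$ converges weakly in $H^1(\cO)$ and locally uniformly in $A$ to a bounded function $z_j\ge0$. This function has the same boundary values, it vanishes a.e.\ outside $A$, and
\begin{equation}\label{eq:weak}
\int_\cO\nabla z_j\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1_0(\cO)\text{ vanishing a.e.\ outside }A .
\end{equation}
Suppose, for instance, that $y_j\in\partial Q_1$. Then $z_j>0$ in $Q_1$. Testing \eqref{eq:weak} with the restriction of $z_j$ to $Q_2$ and its tubes, we find $z_j=0$ in $Q_2$.

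\medbreak
{\it Step 3} -- The limit $\delta\to0$. Normalize $z_j$ by $z_j(x_1)=1$. In $Q_1$ we have $z_j=\int P_1(\cdot,y)\,d\nu(y)$, where the probability measure $\nu$ is given by the trace of $z_j$. It is carried by the sets $\partial Q_1\cap\overline T_l$.

Fix a small $\rho>0$ independent of $\delta$, and let $y_l\in\partial Q_1$ with $l\ne j$. The Poisson formula gives a constant $C_1$, independent of $\delta$, such that
\[
z_j\le C_1\qquad\text{in }Q_1\cap\{\rho/2\le|x-y_l|\le\rho\}.
\]
Take a smooth cutoff $\zeta$ which equals $1$ on $T_l\cup B_{\rho/2}(y_l)$, and whose support meets $A$ only in $T_l\cup(Q_1\cap B_\rho(y_l))$. The function $\varphi=\zeta(z_j-C_1)^+$ is allowed in \eqref{eq:weak}, and $(z_j-C_1)^+=0$ a.e.\ where $\nabla\zeta\ne0$. Thus $\int|\nabla\varphi|^2=0$, and $z_j\le C_1$ in $\cO\cap B_{\rho/2}(y_l)$. Consequently $\nu(\overline T_l)\le C\delta^{N-1}$.

It follows that $z_j\to P_1(\cdot,y_j)$ locally uniformly in $Q_1$ as $\delta\to0$. In view of \eqref{eq:fg}, it remains to choose first $\delta$ small and then $\lambda$ large.
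\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shape}}]
{\it Step 1} -- A model function. Translate the $\omega_j$ far from each other and let $\omega$ be their union. Then $\R^N\setminus\overline\omega$ is connected. Let $w$ solve $-\Delta w=1$ in $\omega$, $w=0$ on $\partial\omega$. Take $\eta>0$ so small that $\nabla w\ne0$ on $\{0\le w\le2\eta\}$, and set $X=\{w\ge\eta/2\}$.

The function $w+|y|^2/2N$ is harmonic near the compact set $\{w\ge\eta/4\}$, whose complement is connected. By Walsh's theorem \cite{Ga}, it is a uniform limit of harmonic polynomials on that set, and hence a limit in $C^1(X)$. So there is a harmonic polynomial $P$ for which $P-|y|^2/2N$ is close to $w-\eta$ in $C^1(X)$. It has the following property:
\begin{equation}\label{eq:model}
\parbox{.8\textwidth}{every function close enough to $P-|y|^2/2N$ in $C^1(X)$ is negative on $\partial X$, and the subset of $X$ where it is positive is diffeomorphic to $\omega$.}
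\end{equation}

Let $d=\max\{2,\deg P\}$ and take $W$ from Lemma \ref{lem:control}. Choose $\gamma'\ge0$ with $L\gamma'=-L1$. Then $\gamma_0=1+\gamma'$ is positive and $L\gamma_0=0$. In particular $f_{\gamma_0}(x_1)=g_{\gamma_0}(x_2)=0$. By \eqref{eq:ratio} and \eqref{eq:fg}, $f_{\gamma_0}$ and $g_{\gamma_0}$ have no common zero in $\cO$, whence
\[
g_{\gamma_0}(x_1)\ne0,\qquad f_{\gamma_0}(x_2)\ne0 .
\]
Let $L^{-1}$ be a linear right inverse of $L$, and put $\gamma_\tau=\gamma_0+L^{-1}\tau$. We restrict $\tau$ to a closed ball $\mathcal B\subset\cP_d\times\cP_d$ centred at $0$. We take it so small that $\gamma_\tau>0$, $g_{\gamma_\tau}(x_1)\ne0$ and $f_{\gamma_\tau}(x_2)\ne0$ for all $\tau\in\mathcal B$. Let $(u,v)$ be the pair given by Lemma \ref{lem:unique} for $\gamma=\gamma_\tau$. All the estimates below are uniform in $\tau$.

\medbreak
{\it Step 2} -- Local expansions. In $Q_1$ the pair solves the equations in \eqref{sys}, and $u,v=O(\eps)$. On the concentric ball $Q_1'$ of half the radius, we thus have $v=O(\eps)$ and $[v]^q=O(\eps^q)$ in $C^1$. Hence $z=K_{Q_1'}[v]^q$ is $O(\eps^q)$ in $C^{2,1/2}$.

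Let $\nu_1=[v(x_1)]^q$. By Proposition \ref{prop:asymp}, $|\nu_1|$ is comparable to $\eps^q$. The second order Taylor polynomial of $z$ at $x_1$ is the sum of $-\nu_1|x-x_1|^2/2N$ and a harmonic polynomial. Adding the latter to $u-z$, we obtain a harmonic function $H_1$ in $Q_1'$ such that $H_1/\eps\to f_{\gamma_\tau}$ uniformly, and
\begin{equation}\label{eq:local}
u=H_1-\frac{\nu_1}{2N}|x-x_1|^2+\varrho,\qquad|\varrho|+|x-x_1||\nabla\varrho|\le C\eps^q|x-x_1|^{5/2}.
\end{equation}
We decompose $v$ near $x_2$ in the same way, with $\nu_2=[u(x_2)]^p$ and a harmonic function $H_2$ such that $H_2/\eps\to g_{\gamma_\tau}$. The quantities $\nu_i$ and $J_iH_i$ are continuous in $\tau$.

\medbreak
{\it Step 3} -- Choice of $\tau$. Define $r_1,r_2\to0$ by
\[
r_1^{d-3/2}=\eps^{q-1},\qquad r_2^{d-3/2}=\eps^{p-1}.
\]
The coefficients of $\nu_ir_i^2P(\cdot/r_i)$ are $O(\eps r_i^{1/2})$. Therefore the continuous map
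\[
\mathcal B\ni\tau\longmapsto\eps^{-1}\big(J_iH_i-\nu_ir_i^2P(\cdot/r_i)\big)_{i=1,2}
\]
converges uniformly to the identity as $\eps\to0$. By Brouwer's theorem it has a zero for small $\eps$, and we fix such a $\tau$. Since $H_1=O(\eps)$ is harmonic,
\[
H_1(x_1+r_1y)=\nu_1r_1^2P(y)+O(\eps r_1^{d+1})\qquad\text{in }C^1(X).
\]
Now $|\nu_1|r_1^2$ is comparable to $\eps r_1^{d+1/2}$. Thus \eqref{eq:local} gives
\[
\frac{u(x_1+r_1y)}{\nu_1r_1^2}=P(y)-\frac{|y|^2}{2N}+O(r_1^{1/2})\qquad\text{in }C^1(X).
\]
The same holds for $v(x_2+r_2y)/(\nu_2r_2^2)$, with $r_2$ in the error term. We fix $\eps$ so small that both functions lie in the interior of the neighbourhood in \eqref{eq:model}.

\medbreak
{\it Conclusion} -- Take the sequence $D\setminus Z_n$ of Lemma \ref{lem:holes} for $(\eps,\gamma_\tau)$. For large $n$, the holes do not meet $\overline{Q_1'}\cup\overline{Q_2'}$. Join each hole to $\partial D$ by an arc, the arcs being disjoint and avoiding the other holes and $\overline{Q_1'}\cup\overline{Q_2'}$. Remove thin tubes around the arcs and round the corners. The resulting smooth domain $\Omega_n$ is diffeomorphic to $D$, since each hole with its tube is a dent in the boundary. Arcs have zero capacity for $N\ge3$, so the tubes can be chosen such that $(\Omega_n)$ still realizes $(\eps,\gamma_\tau)$.

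By (a) and Lemma \ref{lem:unique}, any sequence of least energy nodal solutions in $\Omega_n$ converges, up to sign, to $(u,v)$ in $C^1_{\rm loc}(Q_1'\cup Q_2')$. So, for large $n$, property \eqref{eq:model} applies to the rescaled components of all the least energy nodal solutions in $\Omega_n$. This yields the required nodal domains, inside $x_1+r_1X$ for the first component and inside $x_2+r_2X$ for the second.
\end{proof}

\section{Many nodal domains when one exponent is at most one}\label{sec:small}

In this section $q\le1$, so that $a_1=a_2=:a$ and $b_1=b_2=:b$. No uniqueness will be needed. We first produce a region where the components have opposite signs.

\begin{lemma}\label{lem:mismatch}
There exist an admissible $W$, a positive $\gamma$ and an open ball $Q\Subset\cO\setminus\operatorname{supp}W$ with the following property. For every small $\eps$ there is $c_0>0$ such that $u\ge2c_0$ and $v\le-2c_0$ in $Q$, for all $(u,v)\in\cS_{\eps,\gamma}$.
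\end{lemma}

\begin{proof}
Let $W$ vanish in a thin collar of $\Gamma_2$ and be a large constant in the rest of $\cO$. Take $\gamma=1$ on $\Gamma_1$ and $\gamma=\tau>0$ on $\Gamma_2$. Then
\[
g_\gamma=b\,(\cH1_{\Gamma_1}-\tau\cH1_{\Gamma_2}),\qquad f_\gamma=\frac ab\,g_\gamma .
\]
As $\tau\to0$, the function $K_0[g_\gamma]^q$ converges in $C^1(\overline\cO)$ to $K_0(b\,\cH1_{\Gamma_1})^q$. This limit is positive in $\cO$, and its inner normal derivative is positive by Hopf's lemma. So $K_0[g_\gamma]^q>0$ in $\cO$ for small $\tau$.

Fix a short normal segment issuing from $\Gamma_2$ into the collar. For small $\tau$, the function $g_\gamma$ is negative at its starting point and positive at its end. Slightly before the first zero of $g_\gamma$ on the segment, we have $g_\gamma<0$, $K_0[g_\gamma]^q>0$ and $f_\gamma+K_0[g_\gamma]^q>0$. Take a small ball $Q$ around such a point and apply Proposition \ref{prop:asymp}.
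\end{proof}

Next we study the system around an obstacle. Let $Z\subset B_\rho=B_\rho(0)$ be a compact set such that $\cR=B_\rho\setminus Z$ is a smooth domain. Let $h$ be the harmonic function in $\cR$ which equals $1$ on $\partial B_\rho$ and $0$ on $\partial Z$. The constants in the next two lemmas do not depend on $Z$.

\begin{lemma}\label{lem:h}
For $\theta>0$, $\theta\ne1$, we have $K_\cR(h^\theta)\le C_\theta\,\rho^2\,h^{\min\{\theta,1\}}$.
\end{lemma}

\begin{proof}
Let $\phi=2-|x|^2/\rho^2\in[1,2]$. If $\Psi(s,t)$ is concave, then
\[
-\Delta\Psi(h,\phi)\ge2N\rho^{-2}\,\partial_t\Psi(h,\phi).
\]
We take $\Psi=s^\theta t^{1-\theta}$ if $\theta<1$, and $\Psi=s-s^\theta t^{1-\theta}$ if $\theta>1$. In both cases $\Psi$ is concave, and
\[
0\le\Psi(h,\phi)\le2h^{\min\{\theta,1\}},\qquad\partial_t\Psi(h,\phi)\ge|1-\theta|\,2^{-\theta}h^\theta .
\]
The maximum principle concludes the proof.
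\end{proof}

\begin{lemma}\label{lem:lower}
Given $c_0>0$, there is $\rho_0>0$ such that the following holds for $\rho\le\rho_0$. Let $u,v\in C^2(\cR)\cap C^1(\overline\cR)$ solve the equations in \eqref{sys}, be bounded by $C_0$ and vanish on $\partial Z$. If $v\ge c_0$ on $\partial B_\rho$, then
\[
u\ge(c_0/2)^qK_\cR(h^q)-C_0h\qquad\text{in }\cR .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(1/pq,1)$ and assume $\rho\le1$. By Hopf's lemma, $S=\sup|v|/h^\theta$ is finite. Lemma \ref{lem:h} gives
\[
|u|\le C_0h+K_\cR|v|^q\le(C_0+C\rho^2S^q)\,h^{\theta q}.
\]
Hence $|u|^p\le C_0^{p-1/q}|u|^{1/q}\le C(1+S)h^\theta$, and
\[
|v|\le C_0h+K_\cR|u|^p\le\big(C_0+C\rho^2(1+S)\big)h^\theta .
\]
For small $\rho$ this implies $S\le2C_0+1$, so that $|u|^p\le Ch^{\theta pq}$. Since $\theta pq>1$, Lemma \ref{lem:h} now yields $K_\cR|u|^p\le C\rho^2h$. Therefore $v\ge c_0h-K_\cR|u|^p\ge c_0h/2$ for small $\rho$. Finally, $u\ge K_\cR[v]^q-C_0h$.
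\end{proof}

We now show that a very small obstacle can make the quotient $K_\cR(h^q)/h$ as large as we please. For $q=1$ this quotient is, up to a factor, the expected lifetime of Brownian motion conditioned by $h$, and the lemma is a variant of the example in \cite{CM}.

\begin{lemma}\label{lem:beads}
Assume $q<1$, or $q=1$ and $N\ge3$. For all $0<r<\rho$ and $\Lambda>0$, there is an obstacle $Z\subset\overline B_r$ such that $\sup_\cR K_\cR(h^q)/h>\Lambda$.
\end{lemma}

\begin{proof}
Take balls $G_1,\dots,G_n$ of radius $s$, with centres $z_j$ and disjoint closures in $B_r$. If $N=2$, we take $n=1$. Using thin disjoint tubes, join the exterior of $B_r$ to the south pole of $G_1$, and the north pole of each $G_j$ to the south pole of $G_{j+1}$. Round the corners, in such a way that each sphere $\partial G_j$ is modified only within its polar caps of angular radius $\pi/6$. Let $Z$ be what remains of $\overline B_r$ when this string of balls is removed. The equatorial disc $\Sigma_j$ of $G_j$ cuts off from $\cR$ a dead end $\cR_j$, which contains the subsequent balls.

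Write $d_j=\operatorname{dist}(\cdot,\partial G_j)$. On $\partial G_j$, the function $h$ vanishes outside the polar caps. So the Poisson formula gives $h\le Cs^{-1}d_j\,h(z_j)$ on $\Sigma_j$. By Harnack's inequality in the concentric ball of radius $s/2$, we also have $K_{G_j}(h^q)\ge c\,s\,d_j\,h(z_j)^q$. Thus
\begin{equation}\label{eq:gain}
K_{G_j}(h^q)\ge c\,s^2h(z_j)^{q-1}\,h\qquad\text{on }\Sigma_j,
\end{equation}
where $c>0$ depends only on $N$ and $q$.

Let $\Phi=K_\cR(h^q)$. If $\Phi\ge th$ in $\overline G_j$, then $\Phi\ge th+K_{G_j}(h^q)$ in $G_j$. By \eqref{eq:gain}, we get $\Phi\ge(t+cs^2h(z_j)^{q-1})h$ on $\Sigma_j$. The maximum principle extends this inequality to $\overline{\cR_j}$, and in particular to $\overline G_{j+1}$. Starting from $t=0$, we arrive at
\[
\frac{\Phi(z_n)}{h(z_n)}\ge c\,s^2\sum_{j=1}^nh(z_j)^{q-1}.
\]
If $q<1$, we take $n=1$ and make the tube so thin that $h(z_1)$ is sufficiently small. If $q=1$ and $N\ge3$, we take $n$ of order $(r/s)^N$ and let $s\to0$.
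\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:small}}]
Fix $W$, $\gamma$, $Q$, a small $\eps$ and $c_0$ as in Lemma \ref{lem:mismatch}. Choose balls $B_\rho(y_1),\dots,B_\rho(y_k)$ with disjoint closures in $Q$ and $\rho\le\rho_0$. Consider the domains of Lemma \ref{lem:holes}, which contain $Q$ for large $n$. Remove from the $n$-th of them $k$ copies, centred at the points $y_j$, of the obstacle of Lemma \ref{lem:beads} with $r=1/n$ and $\Lambda=C_0(2/c_0)^q$. The capacity of these obstacles tends to zero. Hence the smooth domains $\Omega_n$ so obtained realize $(\eps,\gamma)$.

By (a) and Lemma \ref{lem:mismatch}, for large $n$ every least energy nodal solution $(u,v)$ in $\Omega_n$ is bounded by $C_0$. After a change of sign, it satisfies
\[
u\le-c_0,\qquad v\ge c_0\qquad\text{on each }\partial B_\rho(y_j).
\]
By Lemmas \ref{lem:lower} and \ref{lem:beads}, $u$ is positive somewhere in each $B_\rho(y_j)\cap\Omega_n$. Each of the $k$ balls therefore contains a nodal domain of $u$.
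\end{proof}

In both constructions, (a) gives $c_{\rm nod}(\Omega)\le\sigma(m_1+m_2+1)$. The balls $B_1,B_2$ do not depend on $k$ or on the $\omega_j$, so this is the energy bound announced in the introduction.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $p=q$, every solution satisfies $u=v$ by \cite[Theorem 1.5]{BSRT}. The least energy nodal solutions of \eqref{sys} then correspond to those of $-\Delta u=[u]^p$, and these have exactly two nodal domains \cite{CCN,BW}. So i) implies ii). Since $c_{\rm nod}(\Omega)$ is achieved, ii) implies iii).

Finally, let $p\ne q$. Exchanging the components if necessary, we may assume that $p>q$. Then iii) fails by Theorem \ref{thm:shape} if $q>1$, and by Theorem \ref{thm:small} if $q\le1$.
\end{proof}

\end{document}
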